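\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\begin{document}

\begin{titlepage}
\begin{center}
{\huge Dirac Fields Separate On The Eight-Charge Dyon Black Hole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1 cm}
\begin{abstract}
We separate variables for a massive, charged Dirac field with supergravity
couplings on the eleven-parameter black hole of Chow and Comp\`ere (mass, NUT
charge, angular momentum, four electric and four magnetic charges). Special
cases are the minimally coupled equation on the dyonic Kerr-Newman metric, an
equation with an anomalous magnetic moment on the same metric, and the
unmodified five-dimensional Dirac equation on the rotating Kaluza-Klein dyon.
At each real frequency the separated solutions are complete.
\end{abstract}
\vspace{2 cm}
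\begin{center}
PACS Numbers: 04.70.Bw, 04.65.+e, 03.65.Pm
\end{center}
\end{titlepage}

\section{Introduction}

Scattering and emission by a rotating black hole are computed from the modes of
a field, and the modes are accessible when the field equation reduces to
ordinary differential equations. We ask how far this reduction extends, for
spin $\frac12$, when the hole carries several electric and magnetic charges.

Chandrasekhar \cite{chandra} separated the massive Dirac equation on the Kerr
metric. Page \cite{page} added electric charge and Semiz \cite{semiz} magnetic
charge. Kamran and McLenaghan \cite{km} treated a large class of type D
backgrounds, and Oota and Yasui \cite{oy} the Kerr-NUT-de Sitter metrics in all
dimensions. The spectral theory of the dyonic equations, left open in
\cite{semiz}, was taken up by Belgiorno and Cacciatori \cite{bc}.

The dyonic Kerr-Newman solution belongs to a much larger family. Chow and
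Comp\`ere \cite{cc1,cc2} constructed the eight-charge black hole of STU
supergravity, which generates by duality the general non-extremal black hole of
$N=8$ supergravity. It includes the four-charge solution of Cveti\v c and Youm
\cite{cy} and the rotating Kaluza-Klein dyon \cite{kk}. The Klein-Gordon
equation separates on the whole family \cite{cc1}, but much less is known about
fermions. Already on the Kerr-Sen metric the minimally coupled equation has to
be supplemented by a torsion term before it separates \cite{hkwy}. This
construction has been extended to charges that are equal in pairs
\cite{cc3,cs}, and it has five-dimensional analogues \cite{wu,chow}. Cveti\v c
and Stetsko \cite{cs} point out that the general four-charge and eight-charge
cases are open, even for a massless field. The recent separations by Hintz
\cite{hintz} for Kerr-Newman and by Zhou \cite{zhou} for five-dimensional
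supergravity concern bosonic perturbations.

Here we separate a Dirac equation on the full eight-charge solution, for
arbitrary charges of the fermion. The equation, (\ref{dirac}) below, has an axial
term, a Pauli term and a mass that depends on the scalar fields. These
couplings are local and covariant, and they are the same for all backgrounds.
The main step is to show that the group $SO(4,4)$, which generates the black
holes from Kerr, also acts on the time-dependent modes of the fermion, provided
that the frequency and the charges are transformed together as one element of
the Lie algebra. The problem then becomes a calculation on the Kerr solution.
The result is stated in Section \ref{sec:result}.

\section{The Coset Formalism}

\subsection{Stationary solutions}

Let $V=\mathbb R^2$, with basis $v_+=(1,0)$, $v_-=(0,1)$ and symplectic form
$\varepsilon(v_+,v_-)=1$. We use the matrices
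\[
H=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
E=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
F=E^{T},\quad J=E-F,\quad S=E+F .
\]
The eight charges form a vector in $V^{\otimes3}$, which carries the symplectic
form $\langle\,,\rangle=\varepsilon^{\otimes3}$. The bosonic fields of STU
supergravity are the metric, three scalars $z_k=\chi_k+ie^{-\varphi_k}$, and a
$V^{\otimes3}$-valued potential $\mathcal A$ that contains the four gauge
fields and their duals. Put
\[
L=\bigotimes_{k=1}^3e^{\chi_kE}e^{-\varphi_kH/2},\qquad
I=J^{\otimes3},\qquad \mathcal I=LIL^{-1}.
\]
In an oriented orthonormal frame, $\mathcal F=d\mathcal A$ obeys the duality
relation $\mathcal F_{23}=\mathcal I\mathcal F_{01}$ and its cyclic
permutations.

A stationary configuration can be written
\begin{equation}
ds^2=-f(dt+w)^2+f^{-1}h,\qquad \mathcal A=\zeta\,(dt+w)+A ,
\label{stationary}
\end{equation}
where $f,\zeta,w,A$ live on a three-dimensional space with metric $h$ and Hodge
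operator $*$. We use the following standard reduction \cite{bmg,cclp,cc2}. The
field equations hold if and only if, locally,
\begin{equation}
dw=-f^{-2}*\varpi,\qquad \zeta\,dw+dA=-f^{-1}*\mathcal I\,d\zeta,\qquad
\varpi=d\nu+\tfrac12\langle\zeta,d\zeta\rangle ,
\label{dual}
\end{equation}
for some function $\nu$, and $(h;f,\nu,z_k,\zeta)$ solve the equations of
three-dimensional gravity coupled to the sigma model with target metric
\begin{equation}
\frac{df^2+\varpi^2}{2f^2}
+\frac12\sum_k\bigl(d\varphi_k^2+e^{2\varphi_k}d\chi_k^2\bigr)
+\frac1{2f}\langle d\zeta,\mathcal I\,d\zeta\rangle .
\label{target}
\end{equation}

To exhibit the symmetry of (\ref{target}), we use the four-qubit form
\cite{qubit} of the Lie algebra of $G=SO_0(4,4)$,
\[
\mathfrak g=\bigoplus_{s=0}^3\mathfrak{sl}_2^{(s)}\;\oplus\;V^{\otimes4}.
\]
Here $\mathfrak{sl}_2^{(s)}$ acts on the $s$-th factor, and $H,E,F,J,S$ without
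a label belong to $s=0$. The invariant form $B$ is the trace form on each
$\mathfrak{sl}_2$ and $\varepsilon^{\otimes4}$ on $V^{\otimes4}$. Its invariance
fixes the bracket on $V^{\otimes4}$; in particular
$[v_+\otimes\xi,v_+\otimes\xi']=-\langle\xi,\xi'\rangle E$. Let $\iota$ be the
involution given by the adjoint action of $(J,J,J,J)\in SL(2,\mathbb R)^4$, let
$\mathfrak k$ be its fixed subalgebra, and let $K^*$ be the corresponding
connected group.

The scalars are assembled into
$\mathcal V=\exp(\nu E+v_+\otimes\zeta)\,f^{H/2}L$, for which
\begin{equation}
\Omega=\mathcal V^{-1}d\mathcal V
=\frac{\varpi}{f}E+\frac{df}{2f}H+L^{-1}dL+f^{-1/2}\,v_+\otimes L^{-1}d\zeta .
\label{Omega}
\end{equation}
With $\mathcal P=\frac12(\Omega-\iota\Omega)$, the metric (\ref{target}) is
$B(\mathcal P,\mathcal P)$. Hence $\mathcal V\to g\mathcal Vk^{-1}$, with
$g\in G$ constant, $k\in K^*$ depending on position and $h$ fixed, maps
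solutions to solutions. The Noether current is
$\mathcal J=2\Ad_{\mathcal V}\mathcal P$.

A particle of frequency $\omega$ and charge $q\in V^{\otimes3}$ defines an
element of $\mathfrak g$,
\begin{equation}
\Xi=\omega E+v_+\otimes q,\qquad
\Ad_{\mathcal V}^{-1}\Xi=\frac{\omega-\langle q,\zeta\rangle}{f}\,E
+f^{-1/2}\,v_+\otimes L^{-1}q .
\label{Xi}
\end{equation}
From (\ref{Omega}) and (\ref{Xi}),
$B(\Xi,\mathcal J)=f^{-2}(\omega-\langle q,\zeta\rangle)\varpi
+f^{-1}\langle q,\mathcal I\,d\zeta\rangle$. Therefore (\ref{dual}) can be
written
\begin{equation}
d\alpha=-*B(\Xi,\mathcal J),\qquad \alpha=\omega w+\langle q,A\rangle .
\label{alpha}
\end{equation}

\subsection{A projection onto $\mathfrak{su}(1,1)$}

Let $\tau_1,\tau_2,\tau_3$ be Pauli matrices, and
$\tau_\pm=\frac12(\tau_1\pm i\tau_2)$. Put $u=(v_++iv_-)/\sqrt2$, so that
$Ju=iu$, and let $U=u^{\otimes4}$. For $\eta\in\mathfrak g$ define
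\begin{equation}
\pi(\eta)=-\frac i4\sum_{s=0}^3B(J^{(s)},\eta)\,\tau_3
+B(\bar U,\eta)\,\tau_++B(U,\eta)\,\tau_- .
\label{pi}
\end{equation}
This lies in $\mathfrak{su}(1,1)$, the real span of $i\tau_3,\tau_1,\tau_2$. It
vanishes when $\iota\eta=-\eta$, since $J^{(s)}$ and $U$ are fixed by $\iota$.

On $\mathfrak k$ the map $\pi$ is a homomorphism. Indeed,
$\mathfrak k_{\mathbb C}$ is spanned by the $J^{(s)}$ and the eight products of
$u$ and $\bar u$ with an even number of factors $\bar u$. These products are
root vectors for the $J^{(s)}$. The six mixed products commute with $U$ and
$\bar U$, because the sums of the corresponding roots are neither roots nor
zero. The differences $J^{(s)}-J^{(s')}$ also commute with $U$ and $\bar U$.
So $U$, $\bar U$ and $\sum_sJ^{(s)}$ span an ideal. Its $B$-orthogonal
complement is an ideal too, and $\pi$ vanishes there. Finally, the relations
\[
[J^{(s)},U]=iU,\qquad [U,\bar U]=-\frac i2\sum_sJ^{(s)}
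\]
are respected by the values $\pi(J^{(s)})=\frac i2\tau_3$, $\pi(U)=\tau_+$,
$\pi(\bar U)=\tau_-$.

It follows that $\pi$ integrates to a homomorphism $k\mapsto C(k)$ from the
universal cover of $K^*$ to $SU(1,1)$, and that
\begin{equation}
\pi(\Ad_k\eta)=C\,\pi(\eta)\,C^{-1}\qquad\text{for all }\eta\in\mathfrak g .
\label{equiv}
\end{equation}
The objects $\pi(\Omega)$ and $\pi(\Ad_{\mathcal V}^{-1}\Xi)$ are known in
supergravity as the composite connection and the moment map of the (timelike)
c-map \cite{cmap}.

For $\xi\in V^{\otimes3}$ let
\[
Z(\xi)=\bigl\langle\xi,\,L\,(v_++iv_-)^{\otimes3}\bigr\rangle,\qquad
\mathcal Z(\xi)=\operatorname{Re}Z(\xi)+i\tau_3\operatorname{Im}Z(\xi).
\]
Directly from the definitions,
\begin{equation}
\begin{gathered}
\pi(E^{(s)})=\tfrac i4\tau_3,\qquad \pi(H^{(s)})=0,\qquad
\pi(v_+\otimes L^{-1}\xi)=-\tfrac i4\tau_3\tau_1\mathcal Z(\xi),\\
\mathcal Z(\mathcal I\xi)=i\tau_3\mathcal Z(\xi).
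\end{gathered}
\label{values}
\end{equation}

\section{The Dirac Equation on the eight-charge metric}

We keep the $\gamma$-matrices of \cite{semiz}. Let the Pauli matrices $\sigma^i$
act on spin and the $\tau_i$ on chirality. Then
\[
\gamma^0=\tau_1,\qquad \gamma^i=-i\tau_2\sigma^i,\qquad \gamma_5=\tau_3,\qquad
\{\gamma^a,\gamma^b\}=-2\eta^{ab},
\]
with signature $(-+++)$. The equation to be separated is
\begin{equation}
i\gamma^a\bigl(\nabla_a+i\langle q,\mathcal A_a\rangle+i\mathcal K_a\gamma_5\bigr)\Psi
=\Bigl[\mathcal Z(q)+\frac1{16}\gamma_5\gamma^a\gamma^b\mathcal Z(\mathcal F_{ab})\Bigr]\Psi ,
\label{dirac}
\end{equation}
where $\nabla$ is the Levi-Civita connection and
$\mathcal K=\frac14\sum_ke^{\varphi_k}d\chi_k$. The mass is the central charge
$|Z(q)|$, the axial term is the K\"ahler connection of the scalars, and the
Pauli term contains the graviphoton. This is the form of the equation for the
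fermion of a charged hypermultiplet in $N=2$ supergravity \cite{n2}. We take
(\ref{dirac}) as the definition and make no use of supersymmetry.

\subsection{The Stationary Tetrad}

Let $\hat e^i$ be an orthonormal coframe of $h$ along orthogonal coordinates,
so that $\hat e^i\wedge d\hat e^i=0$. Take $e^0=f^{1/2}(dt+w)$ and
$e^i=f^{-1/2}\hat e^i$. In any orthonormal frame, in any dimension,
\begin{equation}
\gamma^a\nabla_a=\gamma^a\bigl(e_a+\tfrac12\dv e_a\bigr)
-\tfrac14\operatorname{Cl}\bigl(\eta_{ab}\,e^a\wedge de^b\bigr),
\label{frame}
\end{equation}
where Cl replaces $e^a\wedge e^b\wedge e^c$ by $\gamma^a\gamma^b\gamma^c$. Here
the three-form is $-f^{1/2}e^0\wedge dw$, and
\[
e_0=f^{-1/2}\partial_t,\quad e_i=f^{1/2}(\hat e_i-w_i\partial_t),\quad
\dv e_i=f^{1/2}\bigl(\dv_h\hat e_i-\tfrac12\hat e_i\ln f\bigr).
\]
Substitute $\Psi=e^{-i\omega t}f^{1/4}\psi$, move all terms of (\ref{dirac}) to
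the left, and multiply by $-if^{-1/2}\tau_3\gamma^0$. We use
$\gamma^0\gamma^i=\tau_3\sigma^i$, $\gamma^2\gamma^3=-i\sigma^1$ (and cyclic),
and (\ref{dual}). The derivative, gauge and axial terms give
\begin{equation}
\sigma^i\Bigl[\hat e_i+\tfrac12\dv_h\hat e_i+i\alpha_i
+\frac{i\varpi_i}{4f}\tau_3+i\mathcal K_i\tau_3\Bigr]
-i\,\frac{\omega-\langle q,\zeta\rangle}{f}\,\tau_3 .
\label{kinetic}
\end{equation}
For the Pauli term, $\mathcal F_{i0}=\hat e_i\zeta$ and
$\mathcal F_{23}=-\mathcal I\hat e_1\zeta$. By the last relation in
(\ref{values}), the electric and magnetic parts contribute equally, and
$\gamma^a\gamma^b\mathcal Z(\mathcal F_{ab})=-4\tau_3\sigma^i\mathcal Z(\hat e_i\zeta)$.
The mass and Pauli terms therefore give
\begin{equation}
if^{-1/2}\tau_3\tau_1\mathcal Z(q)
-\tfrac i4f^{-1/2}\sigma^i\tau_3\tau_1\mathcal Z(\hat e_i\zeta).
\label{masspauli}
\end{equation}
Now $\pi(L^{-1}dL)=i\mathcal K\tau_3$. Comparing (\ref{kinetic}) and
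(\ref{masspauli}) with (\ref{Omega}), (\ref{Xi}) and (\ref{values}), we see that
the Dirac equation is
\begin{equation}
\Bigl\{\sigma^i\bigl[\hat e_i+\tfrac12\dv_h\hat e_i+\pi(\Omega_i)+i\alpha_i\bigr]
-4\pi\bigl(\Ad_{\mathcal V}^{-1}\Xi\bigr)\Bigr\}\psi=0 .
\label{reduced}
\end{equation}

Equations (\ref{alpha}) and (\ref{reduced}) make sense for every
$\Xi\in\mathfrak g$, and they are covariant. Suppose that
$\mathcal V=g\mathcal V_0k^{-1}$, and set
\begin{equation}
\Xi'=\Ad_g^{-1}\Xi ,\qquad C=C(k).
\label{Xiprime}
\end{equation}
Then $\Omega=\Ad_k\Omega_0-dk\,k^{-1}$ and $\mathcal J=\Ad_g\mathcal J_0$. By
(\ref{equiv}),
\begin{equation}
\begin{gathered}
\pi(\Omega)=C\pi(\Omega_0)C^{-1}-dC\,C^{-1},\qquad
B(\Xi,\mathcal J)=B(\Xi',\mathcal J_0),\\
\pi(\Ad_{\mathcal V}^{-1}\Xi)=C\,\pi(\Ad_{\mathcal V_0}^{-1}\Xi')\,C^{-1}.
\end{gathered}
\label{covariance}
\end{equation}
Thus $\psi=C\psi_0$ solves (\ref{reduced}) for $(\mathcal V,\Xi)$ if and only if
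$\psi_0$ solves it for $(\mathcal V_0,\Xi')$, with the same $\alpha$. In general
$\Xi'$ is no longer of the form (\ref{Xi}), so the equation for $\psi_0$ is more
general than the Dirac equation on the seed metric.

\subsection{The Kerr Seed}

Let $M_0>0$ and $a$ be the Kerr parameters, and let $x$ be the Boyer-Lindquist
radius minus $M_0$. Put
\[
y=a\cos\theta,\qquad \Delta=x^2+a^2-M_0^2,\qquad
\Sigma=\Delta-a^2\sin^2\theta=x^2+y^2-M_0^2 .
\]
The Kerr solution is described by
\begin{equation}
\begin{gathered}
\hat e^1=\sqrt\Sigma\,d\theta,\qquad \hat e^2=\sqrt\Delta\,\sin\theta\,d\phi,\qquad
\hat e^3=\sqrt{\Sigma/\Delta}\,dx,\\
\mathcal V_0=\Sigma^{-1/2}(x+yJ-M_0H)\in SL(2,\mathbb R)^{(0)} .
\end{gathered}
\label{seed}
\end{equation}
Indeed, $\mathcal V_0\mathcal V_0^T$ gives $f=\Sigma/[(x+M_0)^2+y^2]$ and
$\nu=2M_0y/[(x+M_0)^2+y^2]$.

The black holes we consider are $g\mathcal V_0$ with $g\in K^*$ arbitrary. They
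include the eleven-parameter solution of \cite{cc1,cc2}: a rotation generated by
$J$ turns Kerr into Kerr-NUT, and the eight charges are then added by
one-parameter subgroups of $K^*$. Since $\mathcal V_0\to1$ as $x\to\infty$, there
is an analytic factorization $g\mathcal V_0=\mathcal Vk$ for large $x$, with
$\mathcal V\to1$ and $k\to g$. With $W=\Sigma/f$, the metric is
\begin{equation}
ds^2=-\frac\Sigma W(dt+w)^2
+W\Bigl(\frac{dx^2}\Delta+d\theta^2+\frac\Delta\Sigma\sin^2\theta\,d\phi^2\Bigr).
\label{metric}
\end{equation}

We now evaluate (\ref{reduced}) for $(\mathcal V_0,\Xi')$. From
$HJ=-JH=S$, $JS=-SJ=H$, $HS=-SH=J$ and $Hu=\bar u$,
\begin{subequations}
\begin{align}
\Sigma\,\Omega_0&=(x\,dy-y\,dx)J+M_0(H\,dx+S\,dy),\label{Omega0}\\
\Sigma\,\Ad_{\mathcal V_0}J&=(\Sigma+2M_0^2)J-2M_0(xS+yH),\\
\sqrt\Sigma\,\Ad_{\mathcal V_0}\bar U&=(x-iy)\bar U-M_0D,\qquad D=[H,\bar U].
\end{align}
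\end{subequations}
The black hole charges and the fermion's $\omega$ and $q$ will enter only through
four real and two complex constants, all real-linear in $(\omega,q)$:
\begin{equation}
\begin{aligned}
c&=-\textstyle\sum_sB(J^{(s)},\Xi'), & k_0&=-2M_0^2B(J,\Xi'), & \mu_1&=4iB(\bar U,\Xi'),\\
n&=-2M_0B(H,\Xi'), & k_1&=2M_0B(S,\Xi'), & \mu_0&=-4iM_0B(D,\Xi').
\end{aligned}
\label{constants}
\end{equation}
In terms of these,
\begin{equation}
\begin{gathered}
\pi(\Omega_0)=\frac{i\tau_3}{2\Sigma}(x\,dy-y\,dx),\\
-4\pi(\Ad_{\mathcal V_0}^{-1}\Xi')=-ip\,\tau_3
+\frac{i\mathcal M\tau_+-i\bar{\mathcal M}\tau_-}{\sqrt\Sigma},\\
p=c+\frac{k_1x-ny+k_0}{\Sigma},\qquad \mathcal M=\mu_1(x-iy)+\mu_0 .
\end{gathered}
\label{potential}
\end{equation}

It remains to find $\alpha$. By (\ref{Omega0}),
\[
\mathcal J_0=\frac{2M_0}\Sigma\Ad_{\mathcal V_0}(H\,dx+S\,dy),\qquad
d(\Ad_{\mathcal V_0}J)=\frac{2M_0}\Sigma\Ad_{\mathcal V_0}(S\,dx-H\,dy).
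\]
Since $p=-B(\Ad_{\mathcal V_0}J,\Xi')+\text{const}$, this gives
$B(\Xi',\mathcal J_0)=p_y\,dx-p_x\,dy$, where subscripts denote partial
derivatives. We have $*dx=\Delta\sin\theta\,d\theta\wedge d\phi$ and
$*dy=a\sin^2\theta\,dx\wedge d\phi$. For $\alpha=\alpha_\phi\,d\phi$,
eqn.~(\ref{alpha}) therefore reads
$\partial_x\alpha_\phi=a\sin^2\theta\,p_x$ and
$\partial_\theta\alpha_\phi=-\Delta\sin\theta\,p_y$. Because
$\Sigma p_y=-n-2y(p-c)$, a solution is
\begin{equation}
\alpha_\phi=a\sin^2\theta\,(p-c)-n\cos\theta .
\label{alphaphi}
\end{equation}
This formula fixes our gauge for $w$ and $A$.

Taking determinants in the last line of (\ref{covariance}) gives a useful
identity,
\begin{equation}
W^2\bigl(\omega-\langle q,\zeta\rangle\bigr)^2-\Sigma W|Z(q)|^2
=\Sigma^2p^2-\Sigma|\mathcal M|^2 .
\label{det}
\end{equation}
It recovers $W$ and $\zeta$ from the constants (\ref{constants}).

\section{The Separation}

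\subsection{Large Radius}

Give the spinor the azimuthal dependence $e^{im\phi}$, and define
\begin{equation}
K(x)=c\Delta+k_1x+k_0-am,\qquad
\Lambda(\theta)=ca\sin^2\theta+n\cos\theta-m .
\label{KL}
\end{equation}
Then (\ref{potential}) and (\ref{alphaphi}) become
\[
p=\frac{K-a\Lambda}{\Sigma},\qquad
m+\alpha_\phi=\frac{a\sin^2\theta\,K-\Delta\Lambda}{\Sigma}.
\]
Let $\cosh b=\sqrt{\Delta/\Sigma}$ and $\sinh b=a\sin\theta/\sqrt\Sigma$. Removing
a factor $(\Sigma\Delta\sin^2\theta)^{-1/4}$ from $\psi_0$ cancels the divergence
terms. After multiplication by $\sqrt\Sigma$, the operator in (\ref{reduced}) is
\begin{equation}
\begin{split}
&\sigma^3\sqrt\Delta\,\partial_x+\sigma^1\partial_\theta
-\frac{i\tau_3}{2\Sigma}\bigl(\sqrt\Delta\,y\,\sigma^3+ax\sin\theta\,\sigma^1\bigr)\\
&\qquad-i\Bigl(\frac K{\sqrt\Delta}\tau_3+\frac\Lambda{\sin\theta}\sigma^2\Bigr)e^{-b\tau_3\sigma^2}
+i\mathcal M\tau_+-i\bar{\mathcal M}\tau_- .
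\end{split}
\label{before}
\end{equation}
Multiply this on both sides by $e^{b\tau_3\sigma^2/2}$. The matrix
$\tau_3\sigma^2$ commutes with $\tau_3$ and $\sigma^2$, and anticommutes with
$\sigma^1,\sigma^3,\tau_\pm$. So the factor $e^{-b\tau_3\sigma^2}$ disappears, and
the only new term is
$\frac12(\sigma^3\sqrt\Delta\,b_x+\sigma^1b_\theta)\tau_3\sigma^2$. Since
\[
b_x=-\frac{ax\sin\theta}{\Sigma\sqrt\Delta},\qquad
b_\theta=\frac{\sqrt\Delta\,y}{\Sigma},
\]
the new term cancels the third term of (\ref{before}). We are left with
\begin{equation}
\Bigl[\sigma^3\sqrt\Delta\,\partial_x+\sigma^1\partial_\theta
-\frac{iK}{\sqrt\Delta}\tau_3-\frac{i\Lambda}{\sin\theta}\sigma^2
+i\mathcal M\tau_+-i\bar{\mathcal M}\tau_-\Bigr]\Phi=0 ,
\label{Phi}
\end{equation}
where, in the stationary tetrad,
\begin{equation}
\Psi=e^{-i\omega t+im\phi}\,(W\Delta\sin^2\theta)^{-1/4}\,T\,\Phi,\qquad
T=C\,e^{b\tau_3\sigma^2/2}.
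\label{T}
\end{equation}
The matrix $T$ does not depend on $\omega$, $m$ or $q$.

\subsection{The Ergoregion}

The stationary tetrad and the two factors of $T$ can be singular at $\Sigma=0$,
although (\ref{Phi}) is not. We now show that in a regular tetrad $T$ is regular.

Let $\mathcal O=\{x>x_0,\ 0<\theta<\pi\}$ be any strip with $\Delta>0$ to which
the metric, $\mathcal A$, $\chi_k$ and $\varphi_k$ extend analytically, with
$W>0$. For a black hole with nonsingular exterior, $x_0$ is the outer horizon.
Fix an analytic tetrad on $\mathcal O$ with $e^1=\sqrt W\,d\theta$,
$e^3=\sqrt{W/\Delta}\,dx$, and the same orientations as before. For large $x$ it
differs from the stationary tetrad by a boost, which multiplies $T$ on the left
by an exponential of $\gamma^0\gamma^2=\tau_3\sigma^2$. We include this factor in
$T$.

Multiply the Dirac equation by $i\sqrt W\gamma^3$, remove the scalar factors in
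(\ref{T}), and call the resulting operator $\mathfrak D$. Let $\mathfrak D_0$ be
$\sigma^3$ times the operator in (\ref{Phi}). Both have analytic coefficients on
$\mathcal O$, and we have shown that
\begin{equation}
\mathfrak D\,T=T\,\mathfrak D_0
\label{intertwine}
\end{equation}
for large $x$. The matrices
\[
\Gamma_0=i\sigma^3\tau_3,\qquad\Gamma_1=\sigma^1,\qquad
\Gamma_2=\sigma^3\tau_1,\qquad\Gamma_3=\sigma^3\tau_2
\]
anticommute and have squares $-1,1,1,1$, so their real span is a Minkowski
space. The matrices $\tau_3\sigma^2,\tau_1,\tau_2,i\tau_3$ are, up to sign,
products of two of them. Hence $T$ lies in the corresponding group
$\mathrm{Spin}_0(1,3)$, which commutes with $\sigma^2$. For $q=0$,
\begin{align*}
\mathfrak D&=\sqrt\Delta\,\partial_x+i\sigma^2\partial_\theta
+\omega\,\mathsf a_1+m\,\mathsf a_2+\mathsf a_0,\\
\mathfrak D_0&=\sqrt\Delta\,\partial_x+i\sigma^2\partial_\theta
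+\omega\,\mathsf b_1+m\,\mathsf b_2 .
\end{align*}
Here $\mathsf b_1,\mathsf b_2$ are real combinations of the four $\Gamma$'s. The
vectors
\[
\mathsf a_1=-\sqrt W(e_0^t\Gamma_0+e_2^t\Gamma_1),\qquad
\mathsf a_2=\sqrt W(e_0^\phi\Gamma_0+e_2^\phi\Gamma_1)
\]
span the plane of $\Gamma_0$ and $\Gamma_1$ at every point of $\mathcal O$.

For large $x$, (\ref{intertwine}) gives $T\mathsf b_jT^{-1}=\mathsf a_j$. The two
pairs of vectors thus have the same inner products there, and by analyticity on
all of $\mathcal O$. So $\mathsf b_1,\mathsf b_2$ span a Lorentzian plane
everywhere. Its orthogonal complement has an analytic orthonormal frame, obtained
by parallel transport along rays in the convex set $\mathcal O$. Mapping this
frame, suitably oriented, to $\Gamma_2,\Gamma_3$, we obtain an analytic
$T_1:\mathcal O\to\mathrm{Spin}_0(1,3)$ with $T_1\mathsf b_jT_1^{-1}=\mathsf a_j$.

The stabilizer of $\Gamma_0,\Gamma_1$ is generated by $\Gamma_2\Gamma_3=i\tau_3$.
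For large $x$, therefore, $T=e^{i\vartheta\tau_3}T_1$ with a real function
$\vartheta$. The remaining part of (\ref{intertwine}) is
\[
i\tau_3\bigl(\sqrt\Delta\,\vartheta_x+i\sigma^2\vartheta_\theta\bigr)
+e^{-i\vartheta\tau_3}\mathsf a_0\,e^{i\vartheta\tau_3}
=-\bigl(\sqrt\Delta\,\partial_xT_1+i\sigma^2\partial_\theta T_1\bigr)T_1^{-1}.
\]
Take the trace against $\tau_3$ and against $\tau_3\sigma^2$. The exponentials
drop out, and $\vartheta_x,\vartheta_\theta$ are expressed through functions
analytic on $\mathcal O$. Thus $d\vartheta$ extends to a closed analytic form,
and $\vartheta$ and $T$ extend to $\mathcal O$. By analyticity,
(\ref{intertwine}) holds on $\mathcal O$ for all $\omega$, $m$ and $q$.

\subsection{The Radial and Angular Equations}
\label{sec:result}

Let $\omega$ be real, and choose a constant $\beta$ with
$e^{-2i\beta}\mu_1=|\mu_1|$. Then $e^{-2i\beta}\mathcal M=X-iY$, where
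\begin{equation}
X(x)=|\mu_1|x+\operatorname{Re}(e^{-2i\beta}\mu_0),\qquad
Y(\theta)=|\mu_1|a\cos\theta-\operatorname{Im}(e^{-2i\beta}\mu_0).
\label{XY}
\end{equation}
Write $\Phi=e^{i\beta\tau_3}(f_0,f_1,f_2,f_3)^T$, and define
\[
\mathcal D_\pm=\sqrt\Delta\,\partial_x\pm\frac{iK}{\sqrt\Delta},\qquad
\mathcal L_\pm=\partial_\theta\pm\frac{\Lambda}{\sin\theta},\qquad
\mathbb A=\begin{pmatrix}-Y&-\mathcal L_-\\ \mathcal L_+&Y\end{pmatrix}.
\]
With $F_+=(f_2,f_1)^T$ and $F_-=(f_0,f_3)^T$, the four components of (\ref{Phi})
are
\begin{equation}
\mathcal D_+F_+-iXF_-=\mathbb AF_-,\qquad
\mathcal D_-F_-+iXF_+=\mathbb AF_+ .
\label{pairs}
\end{equation}
The operators on the left involve only $x$, and $\mathbb A$ involves only
$\theta$. Chandrasekhar's ansatz $F_\pm=R_\pm(x)\,(S_+(\theta),S_-(\theta))^T$
now applies, and we have proved the following.

\medskip
\noindent\textbf{Theorem.} \emph{Take any solution generated from Kerr by
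$g\in K^*$, in particular the eleven-parameter black hole of \cite{cc1,cc2}, and
any strip $\mathcal O$ as above. There is an analytic invertible matrix $T$ on
$\mathcal O$, independent of $\omega$, $m$ and $q$, for which the substitution
(\ref{T}) makes the Dirac equation (\ref{dirac}) equivalent to (\ref{pairs}). It
is solved by}
\[
(f_0,f_1,f_2,f_3)=(R_-S_+,\;R_+S_-,\;R_+S_+,\;R_-S_-)
\]
\emph{whenever, for a constant $\lambda$,}
\begin{subequations}
\label{separated}
\begin{align}
\mathcal D_+R_+&=(\lambda+iX)R_-, & \mathcal D_-R_-&=(\lambda-iX)R_+,\label{radial}\\
\mathcal L_+S_+&=(\lambda-Y)S_-, & \mathcal L_-S_-&=-(\lambda+Y)S_+ .
\end{align}
\end{subequations}
\emph{The coefficients are given by (\ref{Xiprime}), (\ref{constants}), (\ref{KL})
and (\ref{XY}).}
\medskip

Eliminating one function from each pair gives
\begin{subequations}
\begin{align}
\Bigl[\mathcal D_-\mathcal D_+-\frac{i|\mu_1|\sqrt\Delta}{\lambda+iX}\mathcal D_+
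-\lambda^2-X^2\Bigr]R_+&=0,\\
\Bigl[\mathcal L_-\mathcal L_+-\frac{|\mu_1|a\sin\theta}{\lambda-Y}\mathcal L_+
+\lambda^2-Y^2\Bigr]S_+&=0 .
\end{align}
\end{subequations}
The constants $c$ and $|\mu_1|$ act as an effective frequency and mass. The limit
$x\to\infty$ of (\ref{det}) gives $c^2-|\mu_1|^2=\omega^2-|Z(q)|_\infty^2$, so the
asymptotic wave number is the physical one.

\subsection{Completeness}

By (\ref{alphaphi}), the fermion sees a monopole of strength $n$. Our tetrad
rotates once about the axis, so a spinor that is single-valued in the two polar
gauges has $m\pm n\in\mathbb Z+\frac12$. We assume this quantization condition.

The operator $\mathbb A$ is symmetric on smooth compactly supported functions in
$L^2((0,\pi),d\theta)^2$. Drop the bounded symmetric terms $Y$ and
$ca\sin\theta$. What remains is one azimuthal sector of the Dirac operator of the
unit sphere in the monopole field. Its zero-eigenvalue solutions behave as
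$\theta^{\pm(m-n)}$ and $(\pi-\theta)^{\pm(m+n)}$ at the two ends. Since
$|m\pm n|\ge\frac12$, one of them fails to be square integrable at each end. By
Weyl's limit point criterion \cite{weidmann}, the operator is essentially
self-adjoint. Its closure has compact resolvent, being a restriction of a
self-adjoint elliptic operator on the sphere. Both properties survive a bounded
symmetric perturbation, so $\mathbb A$ has an orthonormal basis of eigenfunctions
with real $\lambda$.

Let $\Phi$ be any solution of (\ref{Phi}) that is square integrable on
$[x_1,x_2]\times(0,\pi)$ for all $x_0<x_1<x_2$. Compactly supported functions form
a core for $\mathbb A$, so (\ref{pairs}) may be projected onto each eigenfunction.
The coefficients of $F_\pm$ then solve (\ref{radial}). By Parseval's identity,
$\Phi$ is the $L^2$-convergent sum of these separated solutions on each such
rectangle.

The hypothesis on $\Phi$ is the natural one. Suppose that the NUT charge vanishes
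($n=0$ when $q=0$), and that the metric is regular with $dt$ timelike up to the
axis. Choose $e^0\propto dt$. Then $\pm T^{-1}\Gamma_0T$ is the unit timelike
vector along $\mathsf b_1$, which is continuous up to the axis. So $T$ and
$T^{-1}$ are bounded on each rectangle, and the hypothesis says that $\Psi$ has
locally finite probability.

\section{Comparison with previous results}

\subsection{The Dyonic Kerr-Newman Metric}

Let $P_0$ and $P_1$ be the real planes in $V^{\otimes3}$ spanned by the real and
imaginary parts of $u\otimes u\otimes u$ and of $u\otimes\bar u\otimes\bar u$,
respectively. Together with $\mathfrak{sl}_2^{(0)}$, each $V\otimes P_j$ generates
a copy of $\mathfrak{su}(2,1)$. This gives two embeddings of Einstein-Maxwell
theory, with $L=1$ and $\mathcal F\in P_j$. In each, the Harrison transformation
turns Kerr into the dyonic Kerr-Newman solution \cite{ernst}. We write
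$\mathcal Q=Q_e+iQ_m$, $M_0^2=M^2-|\mathcal Q|^2$ and $r=x+M$.

If $\mathcal F\in P_1$, then $Z(\mathcal F)=0$ and $\mathcal K=0$. The part of $q$
in $P_1$ gives an arbitrary charge $e$, and the part in $P_0$ an arbitrary mass
$\mu$. So (\ref{dirac}) is exactly the equation of \cite{semiz}, whose
separability is thus a special case of the theorem.

If $\mathcal F\in P_0$, take $q\in P_0$ with $Z(q)=e$ real. On $P_0$ we have
$\langle q,\xi\rangle=\frac14\operatorname{Im}(Z(q)\overline{Z(\xi)})$, so the
Maxwell potential is $A^{\rm em}=-\frac14\operatorname{Im}Z(\mathcal A)$. By
duality the real and imaginary parts of $Z(\mathcal F)$ contribute equally to the
Pauli term, and (\ref{dirac}) becomes
\begin{equation}
i\gamma^a(\nabla_a+ieA^{\rm em}_a)\Psi
=\Bigl(e-\frac i2\gamma^a\gamma^bF^{\rm em}_{ab}\Bigr)\Psi .
\label{pauli}
\end{equation}
This describes a fermion whose mass equals its charge and whose anomalous magnetic
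moment has unit magnitude, in geometric Gaussian units with $\hbar=1$.

Here $g=\exp(\kappa U+\bar\kappa\bar U)$, with $M=M_0\cosh|\kappa|$ and
$\mathcal Q=-M_0(\bar\kappa/|\kappa|)\sinh|\kappa|$. The brackets
$[\bar U,H+iS]=-2D$ and $[U,D]=-\frac12(H+iS)$ give
\begin{gather*}
M_0\Ad_g(H+iS)=M(H+iS)+2\mathcal QD,\\
M_0\Ad_gD=MD+\tfrac12\bar{\mathcal Q}(H+iS),\qquad
M_0\,C(g)=M-\bar{\mathcal Q}\tau_+-\mathcal Q\tau_- ,
\end{gather*}
and $\Ad_g$ fixes $J-\frac14\sum_sJ^{(s)}$. Inserting these in (\ref{constants}),
we find
\begin{equation}
\begin{aligned}
c&=\omega+2\bigl(\omega|\mathcal Q|^2+eMQ_e\bigr)/M_0^2,\\
K&=\omega(r^2+a^2)+eQ_er-am+(c-\omega)\Delta,\\
\Lambda&=ca\sin^2\theta+eQ_m\cos\theta-m,\\
\mathcal M&=M_0^{-2}\bigl[e(M^2+\bar{\mathcal Q}^2)+2\omega M\bar{\mathcal Q}\bigr](r-M-iy)
+eM+2\omega\bar{\mathcal Q}.
\end{aligned}
\label{KN}
\end{equation}
As a check, (\ref{det}) returns $W=r^2+y^2$ and
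$A^{\rm em}_t=(-Q_er+Q_my)/W$. The same calculation for $P_1$, where $C(g)=1$,
gives these $K$ and $\Lambda$ with $c=\omega$, and $\mathcal M=\mu(r-iy)$. These
are the coefficients of \cite{semiz}.

For $a=Q_m=0$ the mechanism can be seen directly. The Pauli term adds
$\tau_1Q_e/r$ to $\mathfrak D$, and
\[
T=M_0^{-1}\bigl(M-Q_e^2/r-\tau_1Q_e\sqrt\Delta/r\bigr)
\quad\text{satisfies}\quad
\sqrt\Delta\,\partial_rT+(Q_e/r)\,\tau_1T=0 .
\]
The same entries occur in the matrix integrating factor with which Hintz
\cite{hintz} separated the gravito-electromagnetic perturbations of Kerr-Newman.
Our $T$ plays the role of that factor for spin $\frac12$ on the whole
eight-charge family.

\subsection{Four Unequal Charges}

Let $\xi_0=v_+v_+v_+$, $\xi_1=-v_+v_-v_-$, $\xi_2=-v_-v_+v_-$ and
$\xi_3=-v_-v_-v_+$, with tensor signs omitted. The pairs $E_s=v_+\otimes\xi_s$,
$F_s=\iota E_s$ generate four commuting copies of $\mathfrak{sl}_2$, and $E$ is the
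highest vector of a doublet for each of them. The Cveti\v c-Youm solution has
$g=\exp\sum_s\delta_s(E_s+F_s)$. For $q=0$,
\[
\Xi'=\omega\prod_s\bigl(\cosh\delta_s-\sinh\delta_s\operatorname{ad}F_s\bigr)E .
\]
Let $\Pi_j$ be the sum of all products of $j$ factors $\sinh\delta_s$ and the
complementary $4-j$ factors $\cosh\delta_s$. The terms of $\Xi'$ with $j$ factors
$\sinh\delta_s$ have $H$-weight $2-j$, and those with $j=2$ have no
$\mathfrak{sl}_2^{(0)}$ component.

Since $\pi(E_s+F_s)=\frac12\tau_1$, eqn.~(\ref{equiv}) gives
$c=\omega\cosh\delta$ and $\mu_1=-\omega\sinh\delta$, where
$\delta=\sum_s\delta_s$. Comparison with $\cosh\delta=\Pi_0+\Pi_2+\Pi_4$ and
$\sinh\delta=\Pi_1+\Pi_3$ fixes the contribution of each weight. In particular,
the $\mathfrak{sl}_2^{(0)}$ component of $\Xi'$ is $\omega(\Pi_0E-\Pi_4F)$. With
$r=x+M_0$,
\begin{equation}
\begin{aligned}
K&=\omega\bigl[\Delta\cosh\delta+2M_0(\Pi_0-\Pi_4)r+4M_0^2\Pi_4\bigr]-am,\\
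\Lambda&=\omega a\cosh\delta\,\sin^2\theta-m,\\
\mathcal M&=-\omega\bigl[\Pi_1(r-iy)+\Pi_3(r-2M_0-iy)\bigr].
\end{aligned}
\end{equation}
With these values, (\ref{alphaphi}) and (\ref{det}) reproduce $w$ and $W^2$ as
given in eqns.~(9) and (10) of \cite{cs}. A neutral massless fermion thus obeys
separated equations with the effective mass $|\omega\sinh\delta|$.

When $z_2=z_3=i$ and $\mathcal F$ lies in the real part of
$V\otimes\mathrm{span}(u\otimes\bar u,\bar u\otimes u)$, which is a sector with
pairwise equal charges, the Pauli term vanishes. Only the axial coupling to
$d\chi_1$ remains. This is torsion of the Kalb-Ramond type used in
\cite{hkwy,cs}. For general charges the Pauli term is present and $T$ mixes the
two chiralities.

\subsection{The Kaluza-Klein Dyon}

Take $\chi_k=0$, $e^{-\varphi_k}=\ell$ and
$\mathcal A=A^{\rm K}v_-v_-v_-+\tilde A^{\rm K}v_+v_+v_+$. This sector describes
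the Ricci-flat metrics
\[
ds_5^2=\ell^{-1}ds^2+\ell^2(dz+A^{\rm K})^2 ,
\]
and it contains the rotating dyon of \cite{kk}, with arbitrary electric and
magnetic charges \cite{cc2}. Consider the ordinary Dirac equation of mass $\mu$ on
this metric. Use the frame $\ell^{-1/2}e^a$, $\ell(dz+A^{\rm K})$, take $i\gamma_5$
as the fifth $\gamma$-matrix, and write the spinor as $\ell^{1/4}e^{-ijz}\Psi$,
where $j$ is the momentum along the circle. Formula (\ref{frame}) gives
\[
i\gamma^a(\nabla_a+ijA^{\rm K}_a)\Psi
=\Bigl[\mu\,\ell^{-1/2}-ij\,\ell^{-3/2}\gamma_5
-\tfrac18\ell^{3/2}\gamma_5\gamma^a\gamma^bF^{\rm K}_{ab}\Bigr]\Psi .
\]
This is (\ref{dirac}) with $q=j\,v_+v_+v_++\mu\,v_+v_+v_-$. Indeed
$\langle q,\mathcal A\rangle=jA^{\rm K}$, $Z(q)=\mu\ell^{-1/2}-ij\ell^{-3/2}$ and
$Z(v_-v_-v_-)=-\ell^{3/2}$, and the dual field doubles the Pauli term.

Hence \emph{the massive five-dimensional Dirac equation, with no added coupling,
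separates on the rotating Kaluza-Klein dyon, for every momentum along the circle.}
Killing-Yano tensors with torsion were found for other Kaluza-Klein black holes by
Houri and Yamamoto \cite{hy}, and their behavior under string dualities was studied
by Chervonyi and Lunin \cite{cl}. The argument given here does not need such a
tensor.

The theorem includes the extremal rotating case $|a|=M_0$. It does not cover the
supersymmetric and slowly rotating extremal solutions, which arise only as limits
$M_0\to0$. Nor does it cover the recently found black holes of gauged supergravity
\cite{malu}, where the $SO(4,4)$ symmetry is absent. We make no claim about the
minimally coupled four-dimensional equation on the general eight-charge metric.

\end{document}
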